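\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}

\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\title[Unstable horizons realize the width]{A short proof that unstable electrostatic horizons realize the min-max width}
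\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz, Lima and de Sousa proved that an unstable horizon between two compact regions of an electrostatic system solves a one-parameter min-max problem for the area and has index one. We give a short proof which computes the width directly. The lower bound comes from a sharp relative isoperimetric inequality. The optimal sweepout by spheres comes from smoothing a distance function. The proof also shows that the remaining horizons are always strictly stable, so this hypothesis can be removed from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

The horizons of a static space-time appear in its time slices as minimal surfaces. In the standard models a black hole horizon is stable, while an unstable cosmological horizon has Morse index one, like the equator of the round $3$-sphere. Cruz, Lima and de Sousa \cite{CLS} showed that the second fact is general, because unstable horizons are mountain passes of the area. Our purpose is to give a simpler proof of their theorem.

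\begin{definition}
An electrostatic system $(M^3,g,V,E)$ consists of a connected oriented Riemannian $3$-manifold, a smooth function $V\not\equiv0$ and a smooth vector field $E$ such that, for a constant $\Lambda$,
\begin{align}
\hess V&=V(\Ric-\Lambda g+2E^\flat\otimes E^\flat-|E|^2g),\label{e1}\\
\Delta V&=(|E|^2-\Lambda)V,\label{e2}
\end{align}
and $\diver E=0$, $\curl(VE)=0$. We call it complete when $g$ is complete.
\end{definition}

A closed two-sided minimal surface is \emph{unstable} if the first eigenvalue of its Jacobi operator is negative, and \emph{strictly stable} if this eigenvalue is positive. We write $|S|$ for the area of $S$. The first statement concerns a single region.

\begin{thmA}
Let $(M^3,g,V,E)$ be a compact electrostatic system whose boundary is $V^{-1}(0)$. Then all components of $\partial M$ are spheres. If one of them is unstable, then it has index one, all the others are strictly stable, and $M$ is simply connected.
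\end{thmA}

The main result is the following. Sweepouts by spheres and their width are those of \cite{CLS}, and are recalled in Section \ref{sec:minmax}. By $P(F;U)$ we denote the perimeter of a set $F$ in an open set $U$.

\begin{thmB}
In a complete electrostatic system $(M^3,g,V,E)$, let $\Omega_1\neq\Omega_2$ be components of $\{V\neq0\}$ with compact closure. Assume that $\si=\partial\Omega_1\cap\partial\Omega_2$ is unstable, and put $\Omega=\overline\Omega_1\cup\overline\Omega_2$. Then $\si$ has index one, and:
\begin{enumerate}
\item every $L^1$-continuous path $\{F_t\}$ of measurable subsets of $\Omega$ from $\emptyset$ to $\Omega$ satisfies $\sup_tP(F_t;\interior\Omega)\geq|\si|$;
\item $\Omega$ has a sweepout by spheres $\{\si_t\}_{t\in[-1,1]}$, going from $\partial\Omega_1\setminus\si$ to $\partial\Omega_2\setminus\si$, with $\si_0=\si$ and $|\si_t|<|\si|$ for $t\neq0$;
\item the saturated set $\Pi$ generated by this sweepout has width $W(\Omega,\Pi)=|\si|$.
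\end{enumerate}
\end{thmB}

These statements contain Theorems A and B of \cite{CLS}, where it is also assumed that $\Lambda+|E|^2>0$ and, in Theorem B, that $\partial\Omega_i\setminus\si$ is empty or strictly stable. Theorem C of \cite{CLS} treats the case of a degenerate stable component, and the remark closing Section 5 there asks whether this case can occur. By Theorem A it cannot.

We now compare the proofs. In \cite{CLS} the topology is determined using Meeks--Yau disks, Meeks--Simon--Yau minimization and a rigidity analysis of the normal flow with speed $V$. The optimal sweepout is obtained by contradiction from the Simon--Smith theory, in the form given by Ketover, Liokumovich and Song, together with Ketover's genus bounds. A second min-max surface is then compared with $\si$ through Plateau problems whose boundaries may be singular. Finally, the index comes from the Marques--Neves estimates.

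None of these tools is used here. We rely on two propositions. Proposition \ref{prop:iso} says that a surface dividing the boundary of a region into two parts has at least the area of the smaller part. To prove it we subtract $\eps\int V$ from the area. This makes every interior critical surface unstable, so there is no equality case to analyse, and the test function $(V-\delta)_+$ makes boundary regularity unnecessary. The inequality gives the genus, the index and the lower bound for the width. Proposition \ref{prop:fol} produces a Morse function with mean convex level sets, by adding up exponentials of barriers for a distance function. Its level sets are the optimal sweepout. Apart from textbook material, the only result we quote is the classical interior regularity of minimizers, Theorem \ref{thm:reg}.

The closest work after \cite{CLS} is by Rocha de Farias \cite{F}. His Theorem C gives index one without min-max theory, the vanishing of the first Betti number, and the case of Proposition \ref{prop:iso} in which both parts are unions of horizons. He also has versions of the inequality for disks and annuli. His proofs go through rigidity theorems for area-minimizing surfaces, and his main results do not include the width. The idea of comparing a surface with pieces of the horizon is already in \cite{CLS}.

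Our techniques have the following sources. The flow with speed $V$ was used by Galloway \cite{G}, Brendle \cite{B} and Ambrozio \cite{A}, who proved the topological part of Theorem A for $E\equiv0$. We take the monotonicity of $H/V$ and the distance function of $V^{-2}g$ from \cite{B}. The volume weighted by $V$ appears in the isoperimetric problem of Borghini and Fogagnolo \cite{BF}. The barriers follow Calabi \cite{C}, and our way of gluing them is a variant of Richberg's smoothing \cite{R}, in the spirit of the work of Sha \cite{S} and Wu \cite{W} on partial convexity. Gromov \cite{Gr} studied both mean convex Morse functions and perturbations of the area by a volume term. Mean curvature flow gives another route to related foliations \cite{HK,LM}. Passing to long cyclic covers is a standard device; see \cite{MN} for its use with surfaces of index one.

Section \ref{sec:systems} isolates the consequences of the field equations that we need. Section \ref{sec:top} contains the two propositions and the proof of Theorem A. Theorem B is proved in Section \ref{sec:minmax}.

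\section{Electrostatic systems}\label{sec:systems}

\subsection{General properties}

By \eqref{e1}, the pair $(V,\nabla V)$ solves a homogeneous linear ODE along every curve. Since $V\not\equiv0$, the pair never vanishes. So $V^{-1}(0)$ is a smooth surface, across which $V$ changes sign, and it is totally geodesic because $\hess V=0$ there. Moreover, \eqref{e1} and \eqref{e2} give
\[
V\Ric-\hess V+(\Delta V)g=2V\bigl(|E|^2g-E^\flat\otimes E^\flat\bigr).
\]
Thus, up to the sign of $V$, the manifolds $M$ of Theorem A (if $\partial M\ne\emptyset$) and $\overline\Omega_i$ of Theorem B are of the following type. This is all we use of the equations.

\begin{definition}
A sub-static region is a compact connected oriented Riemannian $3$-manifold $N$, with non-empty totally geodesic boundary, together with $V\in C^\infty(N)$ such that $V>0$ on $\interior N$, $V=0$ and $dV\neq0$ on $\partial N$, and
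\[
V\Ric-\hess V+(\Delta V)g\geq0.
\]
\end{definition}

A connected finite cover of a sub-static region is again a sub-static region.

Let $S\subset N$ be a surface with unit normal $\nu$, second fundamental form $A=\nabla\nu$ and mean curvature $H=\tr A$. Since $\Delta V=\Delta_SV+H\partial_\nu V+\hess V(\nu,\nu)$, we have
\begin{equation}\label{key}
\Delta_SV+\Ric(\nu,\nu)V+H\,\partial_\nu V\geq0.
\end{equation}
Under a variation with normal speed $\phi$ we have $\partial_tH=-L\phi$, where $L=\Delta_S+|A|^2+\Ric(\nu,\nu)$ is the Jacobi operator. Its eigenvalues are defined by $L\phi=-\lambda\phi$. If $S\subset\interior N$ moves with velocity $V\nu$, then \eqref{key} yields
\begin{equation}\label{mono}
\partial_t\Bigl(\frac HV\Bigr)=-\frac{LV+H\partial_\nu V}{V}\leq0.
\end{equation}

\subsection{Sets of finite perimeter}

For $F\subset N$ we write $P(F)=P(F;\interior N)$. When $P(F)<\infty$, we let $F^\partial\subset\partial N$ be the trace of $F$. We use the basic facts on traces, compactness and lower semicontinuity from \cite[Chapter 3]{AFP}, and the following regularity theorem; see \cite{Mo} or \cite[Section 2]{ZZ}.

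\begin{theo}\label{thm:reg}
Let $U$ be a Riemannian $3$-manifold without boundary and $w\in C^\infty(U)$. Suppose $G\subset U$ minimizes $P(G;U)-\int_Gw$ with respect to compactly supported modifications. Then, after changing $G$ by a null set, $\partial G$ is a smooth properly embedded surface in $U$, possibly empty.
\end{theo}

With $\nu$ pointing out of $G$, the first and second variation formulas then give $H=w$ and
\begin{equation}\label{stab}
\int_{\partial G}|\nabla\phi|^2-\bigl(|A|^2+\Ric(\nu,\nu)+\partial_\nu w\bigr)\phi^2\geq0
\end{equation}
for every Lipschitz function $\phi$ with compact support in $\partial G$.

\section{Geometry and topology of electrostatic systems}\label{sec:top}

Throughout this section $N$ is a sub-static region.

\subsection{A relative isoperimetric inequality}

\begin{prop}\label{prop:iso}
Every set $F\subset N$ of finite perimeter satisfies
\[
P(F)\geq\min\bigl\{|F^\partial|,\ |\partial N\setminus F^\partial|\bigr\}.
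\]
\end{prop}

\begin{proof}
Fix $\eps>0$ and consider, for $G\subset N$ of finite perimeter,
\[
J(G)=P(G)+|G^\partial\,\triangle\,F^\partial|-\eps\int_GV.
\]
Extend $g$ to any smooth metric on the double of $N$, and let $F'$ be the mirror image of $F$. Up to an additive constant, the first two terms of $J$ are the perimeter of $G\cup F'$ in the double. Hence $J$ has a minimizer $G$, by compactness and lower semicontinuity. By Theorem \ref{thm:reg}, $S=\partial G\cap\interior N$ is a smooth surface of finite area, closed in $\interior N$, with $H=\eps V$.

We claim that $S$ is empty. The function $q=\frac12H^2+\Ric(\nu,\nu)+\eps\,\partial_\nu V$ is bounded on $S$, and \eqref{key} gives
\[
\Delta_SV+qV\geq\tfrac12\eps^2V^3.
\]
For $\delta>0$ the function $\phi=(V-\delta)_+$ has compact support in $S$. By \eqref{stab} and $|A|^2\geq\frac12H^2$,
\[
0\leq\int_S|\nabla\phi|^2-q\phi^2=-\int_S\phi\,(\Delta_SV+qV)+\delta\int_Sq\phi .
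\]
Letting $\delta\to0$ we obtain $\int_SV^4\leq0$, which proves the claim.

As $N$ is connected, $G$ is $\emptyset$ or $N$ up to a null set. Therefore
\[
P(F)\geq J(F)\geq J(G)\geq\min\bigl\{|F^\partial|,\,|\partial N\setminus F^\partial|\bigr\}-\eps\int_NV,
\]
and we let $\eps\to0$.
\end{proof}

\subsection{An area-decreasing foliation}

At the regular points of a function $h$, let
\[
H[h]=\diver\frac{\nabla h}{|\nabla h|}=\frac{\tr_{\ker dh}\hess h}{|\nabla h|}
\]
be the mean curvature of its level sets. Here $\tr_\sigma$ is the trace over a $2$-plane $\sigma$.

On each component of $\partial N$ fix a first eigenfunction $\varphi>0$ of $L$, with eigenvalue $\lambda_1$, and let $\nu$ be the inward normal. The map $(y,s)\mapsto\exp_y(s\varphi(y)\nu(y))$ defines a coordinate $s\geq0$ on a collar of that component. There $H[s]=\lambda_1\varphi s+O(s^2)$ and $V=|\nabla V|\varphi s+O(s^2)$, so
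\begin{equation}\label{collar}
\frac{H[s]}V=\frac{\lambda_1}{|\nabla V|}+O(s).
\end{equation}

\begin{prop}\label{prop:fol}
Let $\si$ be an unstable component of $\partial N$, and let $\Gamma=\partial N\setminus\si$. Then every component of $\Gamma$ is strictly stable, and there is a Morse function $f:N\to[0,1]$ such that:
\begin{enumerate}
\item[i)] $f^{-1}(1)=\si$, and $f^{-1}(0)$ consists of $\Gamma$ and all interior local minima of $f$;
\item[ii)] $f=1-s$ near $\si$, and near each component of $\Gamma$, $f$ is a function of $s$ with positive derivative;
\item[iii)] all critical points have index $0$ or $1$;
\item[iv)] $t\mapsto|f^{-1}(t)|$ is continuous and strictly increasing.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{collar} there are $c,\eps>0$ such that the collars $\{s\leq3\eps\}$ are disjoint and $H[s]\leq-2cV$ on the collar of $\si$. Let $K$ be the part $\{s\leq\eps\}$ of this collar.

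Consider $\hat g=V^{-2}g$ on $\interior N$. The function $\log V$ is proper and $\hat g$-Lipschitz, so $\hat g$ is complete. Hence
\[
u=-\dist_{\hat g}(\,\cdot\,,K\setminus\si)
\]
extends to a continuous function $N\to[-\infty,0]$, equal to $0$ on $K$ and to $-\infty$ exactly on $\Gamma$.

\step{Step 1: Barriers for $u$.}

We claim that near each $x\in\interior N\setminus K$ there is a smooth function $h_x$ with
\begin{equation}\label{barrier}
h_x\leq u,\qquad h_x(x)=u(x),\qquad dh_x\neq0,\qquad H[h_x](x)\geq cV(x).
\end{equation}
Let $\gamma:[0,\ell]\to\interior N$ be a shortest unit speed $\hat g$-geodesic from the leaf $S_0=\{s=\eps\}\subset K$ to $x$. Orient $S_0$ by $\nabla s$. Bend $S_0$ slightly to get a small disk $S\subset K$, tangent to $S_0$ at $\gamma(0)$, such that at this point $A_S-A_{S_0}$ is positive definite and $H_S\leq-cV$. The first condition holds for $\hat g$ as well.

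The disk $S$ has no $\hat g$-focal point along $\gamma$, including at $x$. Otherwise there is an $S$-Jacobi field $X$ with $X(0)\neq0$ and $X(t_0)=0$ for some $t_0\leq\ell$. Extend $X$ by zero. The index form relative to $S$ vanishes on $X$, so the index form relative to $S_0$ is negative on $X$. This contradicts the minimality of $\gamma$.

Thus the $\hat g$-parallel surfaces $S_t$ of $S$ are smooth along $\gamma$, and $t$ is a smooth function without critical points near $x$. Put $h_x=-t$. Then $h_x(x)=u(x)$, and $h_x\leq u$ because $S\subset K$. The surfaces $S_t$ move with velocity $V\nu$, so \eqref{mono} gives $H[t]\leq-cV$ at $x$. This proves \eqref{barrier}.

\step{Step 2: $\Gamma$ is strictly stable.}

Let $x$ maximize $u$ on the collar $\{s\leq\delta\}$ of a component of $\Gamma$. Then $x\in\interior N\setminus K$, and by \eqref{barrier} the collar lies in $\{h_x\leq h_x(x)\}$ near $x$. So $s(x)=\delta$ and the two domains are tangent at $x$. Comparing mean curvatures, we get
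\[
H[s](x)\geq H[h_x](x)\geq cV(x).
\]
Letting $\delta\to0$ in \eqref{collar} shows that $\lambda_1>0$. In particular $H[s]>0$ near $\Gamma$, for small $s>0$.

\step{Step 3: Gluing the barriers.}

By a \emph{patch} we mean a function $\chi\in C^\infty(N,[0,1])$ together with a smooth function $h$, defined near $\spt\chi$, such that
\[
dh\neq0\ \text{ and }\ H[h]>0\ \text{ on }\spt\chi\cap\interior N,\qquad h<u\ \text{ on }\spt d\chi .
\]
Its \emph{core} is the open set of points near which $\chi\equiv1$ and $h>u$. Every point of $N$ lies in the core of one of the following patches.
\begin{itemize}
\item On the collar of $\si$, let $\chi$ equal $1$ on $\{s\leq2\eps\}$ and have support in $\{s<3\eps\}$. Take $h=a(\frac32\eps-s)$ with $a$ large. The core contains $K$.
\item Let $\chi$ equal $1$ near $\Gamma$ and have support in a thin collar of $\Gamma$. Take $h=s-a$ with $a$ large. The core contains $\Gamma$, since $u=-\infty$ there.
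\item For $x\in\interior N\setminus K$, take $h=h_x+\eta\,(r^2-\dist_g(x,\cdot)^2)$. Choose first $\eta>0$ and then $r>0$ so small that $\overline B_{3r}(x)\subset\interior N$, and that $h$ is defined and satisfies $dh\neq0$ and $H[h]>0$ on this ball. Let $\chi$ equal $1$ on $B_{2r}(x)$ and have support in $B_{3r}(x)$. The core contains $x$.
\end{itemize}
Choose finitely many of these patches $(\chi_j,h_j)$ whose cores cover $N$, and set
\[
f=\sum_j\chi_j\,e^{kh_j}>0,\qquad k\geq1 .
\]
There is a thin open collar $U$ of $\partial N$, independent of $k$, such that at each point of $\overline U$ only one term is non-zero and its cutoff equals $1$. So $df\neq0$ on $\overline U$ and $H[f]>0$ on $\overline U\setminus\partial N$. We claim that, for $k$ large,
\begin{equation}\label{convex}
\tr_\sigma\hess f>0\quad\text{for every $2$-plane $\sigma$ over $N\setminus U$.}
\end{equation}

Writing $\nabla^\sigma$ for the projection of the gradient to $\sigma$, we have
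\begin{align*}
\tr_\sigma\hess(\chi_je^{kh_j})={}&k\chi_je^{kh_j}\bigl(\tr_\sigma\hess h_j+k|\nabla^\sigma h_j|^2\bigr)\\
&+e^{kh_j}\bigl(2k\langle\nabla^\sigma\chi_j,\nabla^\sigma h_j\rangle+\tr_\sigma\hess\chi_j\bigr).
\end{align*}
The planes over $\spt\chi_j\setminus U$ form a compact set. On those with $\nabla^\sigma h_j=0$, the first bracket equals $|\nabla h_j|\,H[h_j]>0$. Hence there is $b>0$ such that this bracket is at least $b$ on the whole set, for all $j$ and all large $k$. The second line is supported in $\spt d\chi_j$, where $h_j\leq u-\delta$ for some fixed $\delta>0$. Since every point lies in a core, we get on $N\setminus U$
\[
\tr_\sigma\hess f\geq k\,e^{ku}\bigl(b-Ce^{-k\delta}\bigr),
\]
with $C$ independent of $k$. This proves \eqref{convex}.

\step{Step 4: Conclusion.}

A $C^2$-small perturbation supported in $N\setminus\overline U$ makes $f$ a Morse function and preserves \eqref{convex}. By \eqref{convex}, iii) holds and $H[f]>0$ at all interior regular points. The maximum of $f$ is attained exactly on $\si$, since there is no interior local maximum and $f$ increases away from $\Gamma$.

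Next we relabel the level sets. Composing with an increasing diffeomorphism $[0,\max f]\to[0,1]$, we arrange that $f=1-s$ near $\si$. Let $Z$ be an interior local minimum or a component of $\Gamma$. For small $\eta>0$, the component of $\{f<f(Z)+\eta\}$ containing $Z$ is a small ball or a thin collar. On it we replace $f$ by $\beta\circ f$, where $\beta'>0$, $\beta(f(Z))=0$, and $\beta$ is the identity near $f(Z)+\eta$. Now i), ii) and iii) hold, and the unit field $\nabla f/|\nabla f|$ has not changed.

Apply the divergence theorem to this field, removing small balls around the critical points and letting their radii go to zero. We get
\[
|f^{-1}(t')|-|f^{-1}(t)|=\int_{\{t<f<t'\}}H[f]>0\qquad\text{for }0\leq t<t'\leq1,
\]
which gives iv).
\end{proof}

\subsection{Consequences for the topology and the index}

\begin{proof}[Proof of Theorem A]
We prove the theorem for any sub-static region $N$.

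\step{Step 1: The components of $\partial N$ are spheres.}

Suppose $b_1(N)>0$. Then there is a smooth map $\theta:N\to\re/\zz$ which is onto on fundamental groups. We may assume that $0$ is a regular value of $\theta$ and of $\theta|_{\partial N}$. For each integer $m\geq1$,
\[
\widetilde N=\{(x,t)\in N\times\re/2m\zz\ ;\ \theta(x)=t \bmod 1\}
\]
is a connected cover of degree $2m$. The set $F=\{0<t<m\}\subset\widetilde N$ has perimeter $2|\theta^{-1}(0)|$. The deck transformation $t\mapsto t+m$ exchanges $F$ with its complement, so $F^\partial$ has half the area of $\partial\widetilde N$. Proposition \ref{prop:iso} gives $2|\theta^{-1}(0)|\geq m|\partial N|$, which is false for large $m$.

Hence $b_1(N)=0$. By Poincar\'e--Lefschetz duality, $b_1(\partial N)\leq2b_1(N)$ for every compact oriented $3$-manifold. So $\partial N$ is a union of spheres.

\step{Step 2: An unstable component $\si$ has index one.}

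Otherwise $L$ has an eigenfunction $\psi$ on $\si$ which changes sign and has eigenvalue $\mu<0$. Replacing $\psi$ by $-\psi$ if needed, $D=\{\psi>0\}$ satisfies $|D|\leq\frac12|\partial N|$. For small $t>0$ the set
\[
F=\{\exp_y(r\nu(y))\ ;\ y\in D,\ 0<r<t\psi(y)\}
\]
has trace $D$. Its perimeter is the area of the graph of $t\psi$ over $D$, so
\begin{align*}
P(F)&=|D|+\frac{t^2}2\int_D\bigl(|\nabla\psi|^2-\Ric(\nu,\nu)\psi^2\bigr)+O(t^3)\\
&=|D|+\frac{\mu t^2}2\int_D\psi^2+O(t^3),
\end{align*}
where we tested the equation $L\psi=-\mu\psi$ with $\psi_+$. Thus $P(F)<|D|$ for small $t$, contrary to Proposition \ref{prop:iso}.

\step{Step 3: The remaining assertions.}

By Proposition \ref{prop:fol}, the other components are strictly stable. Morse theory for $-f$ shows that $N$ is obtained from a collar of the sphere $\si$ by attaching $2$-handles and $3$-handles. Hence $N$ is simply connected.
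\end{proof}

\section{Min-max characterization of the horizon}\label{sec:minmax}

\subsection{Sweepouts and width}

We follow \cite[Section 5.1]{CLS}. A \emph{sweepout by spheres} of $\Omega$ is a Hausdorff continuous family $\{\si_t\}_{t\in[-1,1]}$ of closed sets of finite area for which there are finite sets $T\subset[-1,1]$ and $Y\subset\Omega$ with the following properties.
\begin{enumerate}
\item[(a)] The family is smooth at times outside $T$. At times in $T$ it converges smoothly away from $Y$.
\item[(b)] For $t\notin T\cup\{\pm1\}$, the slice $\si_t$ is a disjoint union of embedded spheres in $\interior\Omega$. For $t\in T$, the set $\si_t\setminus Y$ is a union of embedded, possibly punctured, spheres.
\item[(c)] Up to sets of zero area, $\si_{-1}$ and $\si_1$ are complementary unions of components of $\partial\Omega$. They are the varifold limits of $\si_t$ as $t\to-1$ and $t\to1$.
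\item[(d)] The $3$-current swept out by the family, that is, its image under the Almgren map, is $\Omega$ with multiplicity one.
\end{enumerate}
The saturated set $\Pi$ generated by $\{\si_t\}$ consists of the families $\{\Psi_t(\si_t)\}$, where $\Psi_t$ is a smooth family of diffeomorphisms of $\Omega$ that fix $\partial\Omega$ and are isotopic to the identity. Its \emph{width} is
\[
W(\Omega,\Pi)=\inf_{\Psi}\ \max_t|\Psi_t(\si_t)|.
\]

\subsection{Proof of Theorem B}

The surface $\si$ is a union of common boundary components of the sub-static regions $\overline\Omega_1$ and $\overline\Omega_2$. By Theorem A, one of its components has index one and any others are strictly stable. So $\si$ has index one.

\step{Step 1: The lower bound (1).}

We look for a time at which $F_t$ bisects $\si$. Since traces are not continuous in $L^1$, we average over nearby surfaces.

Let $r$ be the signed distance to $\si$, positive in $\Omega_2$. Let $\Phi_r$ be the flow of a vector field that equals $\partial_r$ near $\si$ and has compact support in $\interior\Omega$. Fix a small $\eta>0$, and put
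\[
\alpha_t(r)=|\{y\in\si\ ;\ \Phi_r(y)\in F_t\}|.
\]
The mean of $\alpha_t$ over $(0,\eta)$ is continuous in $t$ and goes from $0$ to $|\si|$. Fix $t$ for which it equals $|\si|/2$, and write $F=F_t$, $\alpha=\alpha_t$. We may assume that $F$ has finite perimeter. For almost every $r\in(0,\eta)$, both traces of $F$ on $\Phi_r(\si)$ equal $F\cap\Phi_r(\si)$. Replacing $F$ by its complement if needed, we find two such values $r_1<r_2$ with
\[
\alpha(r_1)\leq|\si|/2\leq\alpha(r_2).
\]
Then, with $C$ independent of $\eta$ and $F$,
\begin{align*}
\alpha(r_1)&\leq(1+C\eta)\,P\bigl(F;\Phi_{r_1}(\Omega_1)\bigr),\\
\alpha(r_2)-\alpha(r_1)&\leq(1+C\eta)\,P\bigl(F;\{r_1<r<r_2\}\bigr),\\
|\si|-\alpha(r_2)&\leq(1+C\eta)\,P\bigl(F;\Phi_{r_2}(\Omega_2)\bigr).
\end{align*}
The first and third lines follow from Proposition \ref{prop:iso} for $\Phi_{r_i}^{-1}(F)\cap\overline\Omega_i$. Indeed, the trace of this set has area at least $\alpha(r_i)$, its complement in $\partial\Omega_i$ has area at least $|\si|-\alpha(r_i)$, and $\Phi_{r_i}$ distorts areas by a factor $1+O(\eta)$. The second line is the Gauss--Green formula for $\partial_r$ in the product metric on $\si\times(r_1,r_2)$.

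The three open sets are disjoint, so $|\si|\leq(1+C\eta)\sup_tP(F_t;\interior\Omega)$. Now let $\eta\to0$.

\step{Step 2: The sweepout (2) when $\si$ is connected.}

Let $f_i:\overline\Omega_i\to[0,1]$ be given by Proposition \ref{prop:fol}, with the same eigenfunction $\varphi$ on $\si$ for $i=1,2$. Define $f=f_1-1$ on $\overline\Omega_1$ and $f=1-f_2$ on $\overline\Omega_2$. By ii), $f$ is smooth and regular along $\si$, so it is a Morse function on $\Omega$. Put $\si_t=f^{-1}(t)$. Then $\si_0=\si$, and $|\si_t|<|\si|$ for $t\neq0$ by iv).

Let $Y$ be the set of critical points and $T=f(Y)$. By i) and iii), $f$ has no local extremum with value in $(-1,1)$, so its level sets are Hausdorff continuous. Properties (a) and (c) follow from i), ii) and the Morse lemma. Property (d) holds because the slices bound the regions $F_t=\{f<t\}$, which increase $L^1$-continuously from $\emptyset$ to $\Omega$.

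For (b), start from the sphere $\si$ and let $|t|$ increase. Before $|t|=1$, the level set of $f_i$ changes its topology only when it descends through critical points of index one. At such a level, finitely many disjoint circles are pinched to points, and the surface is then cut at these points. This operation turns a union of spheres into a union of spheres. So (b) holds.

\step{Step 3: The sweepout (2) when $\si$ is disconnected.}

In \cite{CLS} the surface $\si$ is treated as connected. We include the other case because the two regions may also share stable horizons. Write $\si=\si'\cup S$, where $\si'$ is the unstable component, and let $f_i$ be the functions associated with $\si'$. In each $\overline\Omega_i$, use the slices $S\cup f_i^{-1}(t)$ as $t$ decreases from $1$ to a small $t_0$. For $t<1$ their area is less than $|\si|$.

Near $S$, the last slice is the boundary of a thin collar $\{0\leq s\leq\eta\}$, where $\eta$ is constant on each component and tends to $0$ with $t_0$. Let $z:S\to[-1,1]$ be a standard height function on each sphere of $S$. Sweep out the collar by the level sets of the Morse function
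\[
\frac{(s/\eta)(1-s/\eta)}{2+z}.
\]
On each component these are two spheres, which merge at one point into a single sphere, which then shrinks to a point. They meet each $s$-segment at most twice, and they form a fixed family in the variable $s/\eta$. Hence their areas are at most $2|S|+o(1)$ as $t_0\to0$. During the same time, let the other components of $f_i^{-1}(t_0)$ descend to level $0$. By iv), the total area at this stage is at most
\[
|S|+|\partial\Omega_i\setminus\si'|+o(1)<|S|+|\si'|=|\si|
\]
for small $t_0$. Reparametrize so that the stages join smoothly, and put the two halves together. As in Step 2, this is a sweepout by spheres whose slices bound regions $F_t$ increasing $L^1$-continuously from $\emptyset$ to $\Omega$.

\step{Step 4: The width (3).}

By (2), $W(\Omega,\Pi)\leq|\si|$. Given $\{\Psi_t(\si_t)\}\in\Pi$, the sets $\Psi_t(F_t)$ form an $L^1$-continuous path from $\emptyset$ to $\Omega$, and
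\[
P(\Psi_t(F_t);\interior\Omega)\leq|\Psi_t(\si_t)|.
\]
So (1) gives $W(\Omega,\Pi)\geq|\si|$. Therefore $\{\si_t\}$ is an optimal sweepout, and its unique slice of largest area, $\si$, realizes the width. \qed

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{A} L. Ambrozio, \emph{On static three-manifolds with positive scalar curvature}, J. Differential Geom. 107 (2017), 1--45.

\bibitem{BF} S. Borghini and M. Fogagnolo, \emph{Comparison geometry for substatic manifolds and a weighted isoperimetric inequality}, arXiv:2307.14618.

\bibitem{B} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. IH\'ES 117 (2013), 247--269.

\bibitem{C} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

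\bibitem{CLS} T. Cruz, V. Lima and A. de Sousa, \emph{Min-max minimal surfaces, horizons and electrostatic systems}, J. Differential Geom. 128 (2024). Section numbers refer to arXiv:1912.08600.

\bibitem{G} G. J. Galloway, \emph{On the topology of black holes}, Comm. Math. Phys. 151 (1993), 53--66.

\bibitem{Gr} M. Gromov, \emph{Plateau--Stein manifolds}, Cent. Eur. J. Math. 12 (2014), 923--951.

\bibitem{HK} R. Haslhofer and D. Ketover, \emph{Minimal $2$-spheres in $3$-spheres}, Duke Math. J. 168 (2019), 1929--1975.

\bibitem{LM} Y. Liokumovich and D. Maximo, \emph{Waist inequality for $3$-manifolds with positive scalar curvature}, arXiv:2012.12478.

\bibitem{MN} F. C. Marques and A. Neves, \emph{Closed minimal surfaces of index one in Riemannian manifolds}, arXiv:2606.03583.

\bibitem{Mo} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003), 5041--5052.

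\bibitem{R} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968), 257--286.

\bibitem{F} R. Rocha de Farias, \emph{Area-minimizing surfaces and the rigidity of three-dimensional electrostatic systems}, arXiv:2611.32478.

\bibitem{S} J.-P. Sha, \emph{$p$-convex Riemannian manifolds}, Invent. Math. 83 (1986), 437--447.

\bibitem{W} H. Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ. Math. J. 36 (1987), 525--548.

\bibitem{ZZ} X. Zhou and J. J. Zhu, \emph{Existence of hypersurfaces with prescribed mean curvature I -- generic min-max}, Camb. J. Math. 8 (2020), 311--362.

\end{thebibliography}

\end{document}
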